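# A short elementary construction of refracted Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyprianou and Loeffen proved that $dU_t=dX_t-\delta\mathbf 1_{\{U_t>b\}}\,dt$ has a unique strong solution when $X$ is a spectrally negative Lévy process, with drift larger than $\delta$ in the bounded variation case. Their proof goes through explicit resolvent formulas. We give a proof of about a page that uses neither fluctuation theory nor stochastic calculus: the difficult step reduces to Jensen's inequality. The proof also allows jumps of both signs. We then recover the exit, resolvent and creeping identities of Kyprianou and Loeffen from one martingale identity.

## 1. Introduction

Let $X$ be a real Lévy process with $X_0=x$, and let $(\mathcal F_t)$ be the usual augmentation of its filtration. Fix $\delta>0$ and $b\in\mathbb R$. A *refracted Lévy process* is a strong solution of

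$$U_t=X_t-\delta\int_0^t\mathbf 1_{\{U_s>b\}}\,ds,\qquad t\ge0, \tag{1}$$

that is, an adapted càdlàg process satisfying (1) almost surely.

If $X$ has bounded variation, then $X_t=x+ct+\sum_{s\le t}\Delta X_s$, where the sum converges absolutely and the constant $c$ is the *drift*. Otherwise the variation of $X$ on $[0,1]$ is almost surely infinite [13, Theorems 19.3 and 21.9].

### Previous results

The main theorem of Kyprianou and Loeffen [7, Theorem 1] says that (1) has a unique strong solution under the hypothesis

> **(H)** $X$ has no positive jumps, and $c>\delta$ if $X$ has bounded variation.

The difficult case is unbounded variation with no Gaussian part. Their proof has four steps:

1. Construct the solution piecewise for bounded variation drivers.
2. Approximate $X$ by such drivers and show that the solutions converge.
3. Compute the resolvents of the approximating solutions, using exit and overshoot formulas and a special identity for scale functions.
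4. Pass to the limit in these resolvents to show that the limit process spends zero time at $b$.

Czarna, Pérez, Rolski and Yamazaki [4] follow the same route for several thresholds. Noba and Yano [10] use excursion theory to construct the law of a more general refracted process. For drivers with a Gaussian part see [14, Theorem 305], and for symmetric stable drivers of index greater than one see [11].

Noba [8] treats all bounded variation drivers. Using [7], he also treats unbounded variation drivers whose Lévy measure is finite on one half-line. For a general Lévy process, existence of the refracted process is imposed as an assumption in [8] and in Noba, Pérez and Yamazaki [9]. To my knowledge, every previous proof covering all of (H) rests on the resolvent computation above.

### What is new

**Theorem 1.** *Let $X$ be a real Lévy process that has unbounded variation, or has bounded variation and drift $c\notin[0,\delta]$. Then, for all $x,b\in\mathbb R$, equation (1) has a unique strong solution.*

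This contains [7, Theorem 1]. The main contribution is its proof in Section 2, which needs no scale functions, resolvents, stopping times or Itô formula. Together with Remark 3, it also shows that the existence assumption in [8, 9] holds for every Lévy process.

In [7], the work on existence also produces fluctuation identities, their Theorems 4–7. Section 3 derives these directly, so the approximation by bounded variation processes is not needed for them either. The formulas there belong to [7], and only the derivation is new. Section 2 does not depend on Section 3.

### Borrowed ideas

The reduction to the time spent at $b$ is from [7], as is the proof of uniqueness by squaring a difference. Using the same computation for Lipschitz approximations is standard for monotone operators [2]. Lemma 2 is a discrete version of the convexity argument behind the Meyer–Tanaka formula [12, Chapter IV]. A related level set lemma, which requires a Brownian part, appears in [15]. The martingale in Section 3 is of Kella–Whitt type [5]; see [1] for transform methods in related storage models.

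## 2. Proof of Theorem 1

**Lemma 2.** *Let $X$ have unbounded variation. Let $A$ be adapted, with $A_0=0$ and $|A_t-A_s|\le L|t-s|$ for a constant $L$. Then $\{t:X_t-A_t=b\}$ almost surely has Lebesgue measure zero.*

*Proof.* Delete from $X$ the jumps of modulus larger than an integer $K$. What remains is an adapted Lévy process of unbounded variation whose increments after time $t$ are independent of $\mathcal F_t$. It has finite mean because its jumps are bounded [13, Corollary 25.8]. On any bounded time interval it agrees with $X$ once $K$ is large. So it suffices to treat this process, which we again call $X$. Subtracting the same linear function from $X$ and $A$, and increasing $L$, we may assume that the increments of $X$ have mean zero.

Put
$$D_t=X_t-A_t-b,\qquad M(t)=\mathbb E|D_t|,\qquad m(h)=\mathbb E|X_h-X_0|.$$
The increment $\xi=X_{t+h}-X_t$ is independent of $D_t$. By Jensen's inequality, $\mathbb E|z+\xi|\ge|z|$ for every $z$, while $\mathbb E|z+\xi|=m(h)$ for $z=0$. Hence

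$$M(t+h)+Lh\;\ge\;\mathbb E|D_t+\xi|\;\ge\;M(t)+m(h)\,\mathbb P(D_t=0).$$

The function $M$ is locally bounded, since $M(t)\le|x-b|+Lt+m(t)$ and $m$ is nondecreasing by Jensen's inequality. Integrate the last display over $t\in[0,\tau]$ and divide by $h\in(0,1]$:

$$\frac{m(h)}h\int_0^\tau\mathbb P(D_t=0)\,dt\;\le\;L\tau+\frac1h\int_\tau^{\tau+h}M(t)\,dt\;\le\;L\tau+\sup_{[0,\tau+1]}M.$$

For $h=2^{-n}$,
$$\frac{m(h)}h=\mathbb E\sum_{k=1}^{2^n}\bigl|X_{k2^{-n}}-X_{(k-1)2^{-n}}\bigr|.$$
By right-continuity, these sums increase to the variation of $X$ on $[0,1]$, which is infinite. So $m(h)/h\to\infty$ along this sequence. Therefore $\int_0^\tau\mathbb P(D_t=0)\,dt=0$ for every $\tau$, and Fubini's theorem finishes the proof. ∎

*Proof of Theorem 1.* Let $g_0=\mathbf 1_{(b,\infty)}$, and let $g_\varepsilon(u)=\min\{1,(u-b)^+/\varepsilon\}$ for $\varepsilon>0$. For $\varepsilon\ge0$ consider the equation

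$$U^\varepsilon_t=X_t-\delta\int_0^tg_\varepsilon(U^\varepsilon_s)\,ds. \tag{2}$$

For $\varepsilon=0$ this is (1).

**Uniqueness.** For all $u,v\in\mathbb R$ and $\varepsilon,\eta\ge0$,
$$(u-v)\bigl(g_\eta(v)-g_\varepsilon(u)\bigr)\le\max(\varepsilon,\eta).$$
Indeed, suppose the product is positive and, by symmetry, that $u>v$. Then $g_\eta(v)>0$ and $g_\varepsilon(u)<1$, so $b\le v<u\le b+\varepsilon$.

The difference of two solutions $U^\varepsilon$ and $U^\eta$ is Lipschitz and starts at zero. Therefore

$$(U^\varepsilon_t-U^\eta_t)^2=2\delta\int_0^t(U^\varepsilon_s-U^\eta_s)\bigl(g_\eta(U^\eta_s)-g_\varepsilon(U^\varepsilon_s)\bigr)\,ds\le2\delta t\max(\varepsilon,\eta). \tag{3}$$

Taking $\varepsilon=\eta=0$ proves uniqueness.

**Existence.** For $\varepsilon>0$ the function $g_\varepsilon$ is Lipschitz, so pathwise Picard iteration gives an adapted solution of (2). By (3), $U^\varepsilon$ converges locally uniformly as $\varepsilon\downarrow0$. The limit is $U=X-A$, where $A$ is adapted, $A_0=0$, and $0\le A_t-A_s\le\delta(t-s)$ for $s\le t$.

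Whenever $U_s\ne b$, we have $g_\varepsilon(U^\varepsilon_s)\to g_0(U_s)$. By bounded convergence in (2), $U$ therefore solves (1) provided that
$$S=\{t:U_t=b\}$$
is almost surely a Lebesgue null set.

If $X$ has unbounded variation, this is Lemma 2.

If $X$ has bounded variation, recall that a pure jump function of bounded variation has derivative zero almost everywhere. So for almost every $t$ we have $U'_t=c-A'_t$, which is nonzero because $A'_t\in[0,\delta]$. A point of $S$ at which $U$ has a nonzero derivative is isolated in $S$, and $S$ has only countably many isolated points. Hence $S$ is null. ∎

**Remark 3 (the remaining drivers).** Suppose $X$ has bounded variation and $c\in[0,\delta]$. Then (1) can fail to have a solution, for example when $X_t=b+\delta t/2$. In this case Noba [8] defines the refracted process by (2) with $\varepsilon=0$ and $g_0(b)=c/\delta$.

The proof above gives his result too. Inequality (3) is unchanged. Fatou's lemma gives
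$$\delta\int_s^t\mathbf 1_{\{U_r>b\}}\,dr\le A_t-A_s\le\delta\int_s^t\mathbf 1_{\{U_r\ge b\}}\,dr,$$
so $A'=\delta g_0(U)$ almost everywhere off $S$. The isolated point argument gives $U'=0$ almost everywhere on $S$, so there $A'=c=\delta g_0(b)$.

## 3. The fluctuation identities

From now on assume (H). Write $\mathbb E_x$ for expectation when $X_0=x$. Let $\psi(\theta)=\log\mathbb E_0e^{\theta X_1}$, and let $\sigma$ be the Gaussian coefficient of $X$.

### 3.1 Notation and statement

For $q\ge0$, let $\Phi$ and $\varphi$ be the largest roots of $\psi(\theta)=q$ and $\psi(\theta)-\delta\theta=q$. If $q>0$, then $0<\Phi<\varphi$.

Let $W=W^{(q)}$ and $\mathbb W=\mathbb W^{(q)}$ be the scale functions of $X_t$ and $X_t-\delta t$. They vanish on $(-\infty,0)$, are continuous on $[0,\infty)$, and satisfy, for $\theta>\varphi$,
$$\int_0^\infty e^{-\theta u}W(u)\,du=\frac1{\psi(\theta)-q},\qquad\int_0^\infty e^{-\theta u}\mathbb W(u)\,du=\frac1{\psi(\theta)-\delta\theta-q}.$$

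We use the following standard facts about unrefracted processes; see [6, Sections 2–3] unless indicated otherwise. They apply equally to $X_t-\delta t$ and $\mathbb W$.

- **(S1)** $W$ is nondecreasing, and is positive and log-concave on $(0,\infty)$. In particular it is locally absolutely continuous on $[0,\infty)$. We write $W'$ for its right derivative.
- **(S2)** If $q>0$, then $e^{-\Phi u}W(u)$ increases to a finite limit. If $q=0$ and $\psi'(0+)>0$, then $W(\infty)=1/\psi'(0+)$.
- **(S3)** $W^{(q)}=\sum_{k\ge0}q^k\,(W^{(0)})^{*(k+1)}$.
- **(S4)** If $X$ has unbounded variation, then $W(0)=0$. Otherwise $(X_t-X_0)/t\to c$ almost surely as $t\downarrow0$ [13, Theorem 43.20].
- **(S5)** $\varepsilon/W(\varepsilon)\to\sigma^2/2$ as $\varepsilon\downarrow0$. If $\sigma>0$, then $W\in C^2(0,\infty)$ [3].

For $f$ locally absolutely continuous on $[b,\infty)$, put
$$\Gamma f(x)=f(x)+\delta\int_b^\infty\mathbb W(x-u)f'(u)\,du,\qquad\ell(f)=\delta\int_b^\infty e^{-\varphi u}f'(u)\,du.$$
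Note that $\Gamma f(x)=f(x)$ for $x\le b$. We use $\ell(f)$ only when $q>0$ and $f(u)=O(e^{\Phi u})$, reading it as an improper integral if necessary. Integration by parts gives

$$\begin{aligned}\Gamma f(x)&=f(x)+\delta\int_{[0,x-b]}\bigl(f(x-s)-f(b)\bigr)\,\mathbb W(ds),\\ \ell(f)&=\delta\varphi\int_b^\infty e^{-\varphi u}\bigl(f(u)-f(b)\bigr)\,du.\end{aligned} \tag{4}$$

The Stieltjes measures $W(ds)$ and $\mathbb W(ds)$ include their atoms at zero.

Let $Z(u)=1+q\int_0^uW(s)\,ds$, $e_\Phi(u)=e^{\Phi u}$ and $W_y(u)=W(u-y)$. Define
$$F=\Gamma W,\qquad G=\Gamma Z,\qquad J=\Gamma e_\Phi,$$
$$w(x,y)=\begin{cases}\Gamma W_y(x),&y<b,\\ \mathbb W(x-y),&y\ge b,\end{cases}\qquad v(y)=\begin{cases}\ell(W_y),&y<b,\\ e^{-\varphi y},&y\ge b.\end{cases}$$

Finally, let $\kappa_a^+=\inf\{t>0:U_t>a\}$ and $\kappa_0^-=\inf\{t>0:U_t<0\}$. For a stopping time $T$, let
$$R_T(dy)=\mathbb E_x\int_0^Te^{-qt}\mathbf 1_{\{U_t\in dy\}}\,dt.$$
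Expressions containing the factor $e^{-qT}$ are zero on $\{T=\infty\}$.

**Theorem 4** ([7, Theorems 4–7]). *Let $q>0$.*

**(a)** *If $a>0$ and $0\le x,b\le a$, then*
$$\mathbb E_x[e^{-q\kappa_a^+};\kappa_a^+<\kappa_0^-]=\frac{F(x)}{F(a)},\qquad\mathbb E_x[e^{-q\kappa_0^-};\kappa_0^-<\kappa_a^+]=G(x)-\frac{F(x)}{F(a)}G(a),$$
*and $R_{\kappa_a^+\wedge\kappa_0^-}$ has density $\frac{F(x)}{F(a)}w(a,y)-w(x,y)$ on $[0,a]$.*

**(b)** *If $x,b\le a$, then $\mathbb E_xe^{-q\kappa_a^+}=J(x)/J(a)$, and $R_{\kappa_a^+}$ has density $\frac{J(x)}{J(a)}w(a,y)-w(x,y)$.*

**(c)** *If $x,b\ge0$, then $\mathbb E_xe^{-q\kappa_0^-}=G(x)-F(x)\ell(Z)/\ell(W)$, and $R_{\kappa_0^-}$ has density $F(x)v(y)/\ell(W)-w(x,y)$ on $[0,\infty)$.*

**(d)** *For all $x,b\in\mathbb R$, $R_\infty$ has density $J(x)v(y)/\ell(e_\Phi)-w(x,y)$, where $\ell(e_\Phi)=\delta\Phi e^{(\Phi-\varphi)b}/(\varphi-\Phi)$.*

**(e)** *If $x,b>0$, then*
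$$\mathbb E_x[e^{-q\kappa_0^-};U_{\kappa_0^-}=0]=\frac{\sigma^2}2\Bigl(\Gamma(W')(x)-F(x)\frac{\ell(W')}{\ell(W)}\Bigr),$$
*where the right side means zero if $\sigma=0$. For $x=0<b$, the left side is $1$ if $X$ has unbounded variation and $0$ otherwise.*

**(f)** *Parts (a) and (b) also hold for $q=0$. If $\beta:=\psi'(0+)>\delta$ and $x,b\ge0$, then, with $q=0$,*
$$\mathbb P_x(\kappa_0^-<\infty)=1-\frac{\beta-\delta}{1-\delta W(b)}\,F(x).$$

The condition $b>0$ in (e) is a standing assumption of [7]. We state the case $x=0$ separately because the convention "zero if $\sigma=0$" fails there when $X$ has unbounded variation.

### 3.2 One formula for all stopping times

**Proposition 5.** *Let $q>0$ and $x\le a$, and let $T\le\kappa_a^+$ be a stopping time. Then*
$$R_T(dy)=\bigl(\mathbb E_x[e^{-qT}w(U_T,y)]-w(x,y)\bigr)\,dy.$$

*Proof.* Write $R=R_T$, and let $R_+$ and $R_-$ be its restrictions to $(b,\infty)$ and $(-\infty,b]$. Define the signed measure
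$$\nu(B)=\mathbb E_x[e^{-qT}\mathbf 1_B(U_T)]-\mathbf 1_B(x).$$
Since $U$ has no positive jumps, $U\le a$ up to and including time $T$. So all these finite measures are carried by $(-\infty,a]$. Write $\hat\mu(\theta)=\int e^{\theta y}\mu(dy)$.

Fix $\theta\ge0$ and put $k_s=\psi(\theta)-q-\delta\theta\mathbf 1_{\{U_s>b\}}$. By (1), $e^{\theta U_t-qt}$ is the product of the martingale $e^{\theta X_t-\psi(\theta)t}$ and $\exp\int_0^tk_s\,ds$. Integration by parts shows that
$$e^{\theta U_t-qt}-\int_0^tk_se^{\theta U_s-qs}\,ds$$
is a local martingale. It is bounded up to time $T$, so optional stopping gives

$$\hat\nu(\theta)=(\psi(\theta)-q)\hat R(\theta)-\delta\theta\hat R_+(\theta)=(\psi(\theta)-\delta\theta-q)\hat R(\theta)+\delta\theta\hat R_-(\theta). \tag{5}$$

Let $\omega_1$ and $\omega_2$ be the images of $W(ds)$ and $\mathbb W(ds)$ under $s\mapsto-s$. Both are carried by $(-\infty,0]$. For $\theta>\varphi$,
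$$\int e^{\theta y}W(z-y)\,dy=\frac{e^{\theta z}}{\psi(\theta)-q},\qquad\hat\omega_1(\theta)=\frac\theta{\psi(\theta)-q},$$
and likewise for $\mathbb W$ and $\omega_2$. Solve each equality in (5) for $\hat R$. Uniqueness of Laplace transforms gives

$$R(dy)=\Bigl(\int W(z-y)\,\nu(dz)\Bigr)dy+\delta\,(R_+*\omega_1)(dy), \tag{6}$$

$$R(dy)=\Bigl(\int\mathbb W(z-y)\,\nu(dz)\Bigr)dy-\delta\,(R_-*\omega_2)(dy). \tag{7}$$

The last term of (7) is carried by $(-\infty,b]$. So on $(b,\infty)$ the measure $R$ has density $r(y)=\int\mathbb W(z-y)\,\nu(dz)$, as claimed. Substituting this into (6), we find that on $(-\infty,b]$ it has density
$$\int W(z-y)\,\nu(dz)+\delta\int_b^\infty r(u)W'(u-y)\,du.$$
For $y<b$ this equals $\int w(z,y)\,\nu(dz)$ by Fubini's theorem. ∎

### 3.3 Proof of Theorem 4

Abbreviate $\kappa=\kappa_0^-$. When the respective times are finite, $U_{\kappa_a^+}=a$ and $U_\kappa\le0$.

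**(a)** Let $T=\kappa_a^+\wedge\kappa$, and let $p$ and $p^-$ be the two expectations in (a), in order. By Proposition 5, $R_T$ has density
$$p\,w(a,y)-w(x,y)+\mathbb E_x[e^{-q\kappa}W(U_\kappa-y);\kappa<\kappa_a^+].$$
The last term vanishes for $y>0$. For almost every $y<0$ the whole density vanishes, since $U\ge0$ before $T$. Thus

$$\mathbb E_x[e^{-q\kappa}W(U_\kappa+\varepsilon);\kappa<\kappa_a^+]=\Gamma W_{-\varepsilon}(x)-p\,\Gamma W_{-\varepsilon}(a) \tag{8}$$

for almost every $\varepsilon>0$. Both sides are right-continuous in $\varepsilon$, by (4) and bounded convergence. So (8) holds for all $\varepsilon\ge0$.

At $\varepsilon=0$ the left side is zero. For unbounded variation, this is because $W(0)=0$. For bounded variation, (S4), (H) and the strong Markov property of $X$ give
$$U_{\kappa+t}-U_\kappa\ge X_{\kappa+t}-X_\kappa-\delta t>0\quad\text{for all small }t>0.$$
By the definition of $\kappa$, this forces $U_\kappa<0$. Hence $p=F(x)/F(a)$, which gives the first identity and the density.

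To find $p^-$, note that
$$\delta\int_b^\infty\mathbb W(x-u)W(u-b)\,du=\int_b^\infty\bigl(\mathbb W(x-y)-W(x-y)\bigr)\,dy,$$
because both sides have the same Laplace transform in $x-b$. Using $\int_0^bW'(u-y)\,dy=W(u)-W(u-b)$ for $u>b$, we obtain
$$\int_0^\infty w(x,y)\,dy=\int_0^xW(u)\,du+\delta\int_b^\infty\mathbb W(x-u)W(u)\,du=\frac{G(x)-1}q.$$
Now (5) at $\theta=0$ reads
$$p+p^--1=-qR_T(\mathbb R)=G(x)-1-p\,(G(a)-1).$$
So $p^-=G(x)-pG(a)$.

**(b)** Let $p=\mathbb E_xe^{-q\kappa_a^+}$. By Proposition 5, $R_{\kappa_a^+}$ has density $p\,w(a,y)-w(x,y)$. Then (5) at $\theta=\Phi$ reads
$$pe^{\Phi a}-e^{\Phi x}=-\delta\Phi\int_b^\infty e^{\Phi y}\bigl(p\,\mathbb W(a-y)-\mathbb W(x-y)\bigr)\,dy.$$
This says that $pJ(a)=J(x)$.

**(c), (d)** By (S2), $e^{-\varphi a}\mathbb W(a)$ increases to some $C\in(0,\infty)$. Each $f\in\{W,W_y,Z,e_\Phi\}$ is nondecreasing, unbounded and $O(e^{\Phi u})$, so $0<\ell(f)<\infty$ by (4). Since $\Phi<\varphi$, monotone convergence gives, as $a\to\infty$,

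$$e^{-\varphi a}\,\Gamma f(a)\to C\,\ell(f),\qquad e^{-\varphi a}\,w(a,y)\to C\,v(y). \tag{9}$$

Also $\kappa_a^+\uparrow\infty$, because the paths of $U$ are locally bounded. Let $a\to\infty$ through the integers in (a) and (b). The measures increase with $a$, so their densities increase almost everywhere. Monotone convergence and (9) give (c) and (d).

**(e)** Let $\Lambda f=\Gamma f(x)-F(x)\ell(f)/\ell(W)$, so that $\Lambda W=0$. Let $a\to\infty$ in (8), use (9), and divide by $W(\varepsilon)$:
$$\mathbb E_x\Bigl[e^{-q\kappa}\frac{W(U_\kappa+\varepsilon)}{W(\varepsilon)}\Bigr]=\Lambda f_\varepsilon,\qquad f_\varepsilon(u)=\frac{W(u+\varepsilon)-W(u)}{W(\varepsilon)}.$$
As $\varepsilon\downarrow0$, the left side tends to $\mathbb E_x[e^{-q\kappa};U_\kappa=0]$ by bounded convergence.

Suppose $x>0$, and put $u_0=\min(x,b)$. By (S5), $f_\varepsilon\to\frac{\sigma^2}2W'$ pointwise on $(0,\infty)$. For $u\ge u_0$ and $\varepsilon\le1$, (S1), (S2) and (S5) give
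$$0\le f_\varepsilon(u)\le\frac\varepsilon{W(\varepsilon)}\,\frac{W'(u_0)}{W(u_0)}\,W(u+1)\le\text{const}\cdot e^{\Phi u}.$$
Dominated convergence in (4) now gives the stated formula.

Suppose $x=0$. For unbounded variation, $F(0)=W(0)=0$, so $\Lambda f_\varepsilon=f_\varepsilon(0)=1$. For bounded variation, we saw in (a) that $U_\kappa<0$.

**(f)** Every term of the series in (S3) is a nondecreasing function. So, as $q\downarrow0$, the functions $W$, $\mathbb W$ and $W'$ decrease to their versions for $q=0$, as does the constant $\Phi$. Hence $F$, $G$, $J$ and $w$ converge pointwise. The expectations and measures in (a) and (b) converge monotonically, so these parts hold for $q=0$.

Finally let $q=0$ and $\beta>\delta$. Then $G\equiv1$, and by (S2),
$$\lim_{a\to\infty}F(a)=\frac1\beta+\frac\delta{\beta-\delta}\Bigl(\frac1\beta-W(b)\Bigr)=\frac{1-\delta W(b)}{\beta-\delta}.$$
Letting $a\to\infty$ in the second identity of (a) gives the ruin probability. ∎
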